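\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\mcO{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\R{\mathcal{R}}
\def\D{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\m{\mathfrak{m}}
\def\lra{\longrightarrow}
\def\Pic{\operatorname{Pic}}
\def\Ext{\operatorname{Ext}}
\def\coker{\operatorname{Coker}}
\def\length{\operatorname{length}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Koszul divisors for paracanonical curves of even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Prym-Green Conjecture predicts that, in even genus $g=2k\geq 6$, the syzygies of a paracanonical curve of level $\ell$ jump along a divisor in the moduli space $\R_{g,\ell}$. We prove that such a divisor exists for every even $g\geq 6$ and every $\ell\geq 3$. We also prove that the Jacobian of every curve $C$ of genus $2k$ and maximal gonality contains a divisor of this kind, passing through the difference variety $C_{k-1}-C_{k-1}$. The proof is a parity argument, which neither uses nor establishes the conjecture itself.
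\end{abstract}

\maketitle

\section{Introduction.}

Let $C$ be a smooth complex curve of genus $g$ and let $\eta$ be a line bundle of order $\ell\geq 2$ on $C$. The Prym-Green Conjecture, formulated in \cite{FL} for $\ell=2$ and in \cite{CEFS} for all levels, says that for a general point $[C,\eta]$ of the moduli space $\R_{g,\ell}$, the paracanonical bundle $L:=\omega_C\otimes\eta$ has as few syzygies as its Hilbert function permits. In odd genus this is a theorem of Farkas and Kemeny \cite{FK1}, \cite{FK2}. In even genus $g=2k\geq 6$ it amounts to the vanishing of the number
$$
b(C,\eta):=\dim K_{k-3,2}(C,L)=\dim K_{k-2,1}(C,L),
$$
which is the corank of a square matrix. Whenever the conjecture holds in even genus, the curves with extra syzygies therefore form a \emph{divisor} in $\R_{g,\ell}$. This is the consequence that is used in \cite{FL} and \cite{CEFS} to study the birational geometry of $\R_{g,\ell}$.

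The even genus case has been verified for only finitely many $g$. Computer calculations treat $g\leq 18$ and small levels in \cite{CEFS}, and $20\leq g\leq 30$ and $\ell=2$ in the work of Payne and Willwacher \cite{PW}. For $\ell=2$ there are exceptions: the conjecture fails in genus $8$, by Colombo, Farkas, Verra and Voisin \cite{CFVV}, and in genus $16$, by Truong \cite{Tr}. For large $g$ it was not known whether $b$ jumps along any divisor at all. There is no formal reason why it should. If the determinant of a square matrix vanishes identically, its rank need not drop in codimension one; for a generic skew-symmetric matrix of odd size it drops in codimension three.

\vskip 3pt

In this paper we show that the predicted divisors exist in all even genera and all levels $\ell\geq 3$.

We first fix the terminology. Throughout, $g=2k$ with $k\geq 3$. We write $C_a$ for the $a$-th symmetric product of $C$, and $C_a-C_a\subset\Pic^0(C)$ for the image of the difference map $(D,D')\mapsto\mcO_C(D-D')$. If $\eta\notin C-C$, then $L$ is non-special and globally generated. Let $T$ be either $\R_{g,\ell}$ or the Jacobian of a fixed curve, and let $T^\circ\subset T$ be the open set where $\eta\notin C-C$. The function $b$ is upper semicontinuous on $T^\circ$.

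\begin{defin}
An irreducible divisor $\mathfrak D\subset T$ meeting $T^\circ$ is a \emph{Koszul divisor} if, at every point of $\mathfrak D\cap T^\circ$, the function $b$ is strictly larger than its generic value on $T$.
\end{defin}

A relation $\eta=\mcO_C(D-D')$ with $D,D'\in C_{k-1}$ means that $D$ lies in a $(k-1)$-secant $(k-3)$-plane of the paracanonical curve. This is a condition of codimension two. Our divisors pass through such loci.

\begin{theorem}\label{level}
For every even $g\geq 6$ and every $\ell\geq 3$, the space $\R_{g,\ell}$ contains a Koszul divisor. It can be chosen to contain a codimension two component of the locus $\{[C,\eta]:\eta\in C_{k-1}-C_{k-1}\}$.
\end{theorem}

When the curve is fixed and $\eta$ moves in its Jacobian, only one generality assumption is needed.

\begin{theorem}\label{jac}
Let $C$ be any smooth curve of genus $2k\geq 6$ and gonality $k+1$. Then $\Pic^0(C)$ contains a Koszul divisor which contains $C_{k-1}-C_{k-1}$.
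\end{theorem}

It is known that a secant plane as above forces $b\geq 1$, see \cite{Tr} Lemma 2.5. Theorem \ref{jac} shows that it always produces a syzygy in addition to those of a general paracanonical embedding of $C$.

\vskip 3pt

We stress that we do not prove the Prym-Green Conjecture: the generic value of $b$ is not determined here. Where the conjecture holds, our divisors are components of those considered in \cite{CEFS}.

The closest earlier work is Truong's paper \cite{Tr}. Using symmetric products, in the manner of Voisin \cite{V} and Ein-Lazarsfeld \cite{EL}, he proves a duality between the Koszul cohomology of $\omega_C\otimes\eta$ and that of $\omega_C\otimes\eta^{-1}$, under the assumptions that $C$ has maximal gonality and $\eta\notin C_{k-1}-C_{k-1}$. We use his construction. What we add is an analysis along the excluded locus. There the duality fails by a module of length exactly one. On the other hand, if there were no Koszul divisor, the symmetry $\eta\mapsto\eta^{-1}$ would force this length to be even.

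This argument is carried out in Section 3. Theorem \ref{jac} is deduced in Section 4. In Section 5 we prove Theorem \ref{level}, by checking the hypotheses of Section 3 on rational nodal curves.

\section{Preliminaries}

Let $\eta\notin C-C$. The space $V:=H^0(C,L)$ has dimension $2k-1$, and the kernel $M_L$ of the evaluation map $V\otimes\mcO_C\to L$ has rank $2k-2$ and determinant $L^{-1}$. As $H^1(C,L)=0$, one has
$$
K_{k-3,2}(C,L)=H^1\bigl(C,\wedge^{k-2}M_L\otimes L\bigr),\qquad
K_{k-2,1}(C,L)=H^0\bigl(C,\wedge^{k-2}M_L\otimes L\bigr)/\wedge^{k-1}V.
$$
The two dimensions agree because $\chi(\wedge^{k-2}M_L\otimes L)=\binom{2k-1}{k-1}$. For a family of such pairs $(C,\eta)$ over a local ring $A$, we set
\begin{equation}\label{Q}
Q(\eta):=H^1\bigl(C,\wedge^{k-2}M_L\otimes L\bigr)\cong H^1\bigl(C,\wedge^kM_L^\vee\bigr).
\end{equation}
This $A$-module commutes with base change, so its fibre dimension is $b$.

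\vskip 3pt

Next we recall some standard facts about symmetric products, see \cite{EL} or \cite{Tr} Section 2.3. Let $C$ be a smooth projective curve over a noetherian base of characteristic zero. Products and canonical bundles are taken relative to the base. Let $\D_a\subset C\times C_a$ be the universal divisor and $p:C\times C_a\to C_a$ the projection. For a line bundle $B$ on $C$, put $B^{[a]}:=p_*(B_{|\D_a})$ and $N_{B,a}:=\det B^{[a]}$, and let $B^{(a)}$ be the descent of $B^{\boxtimes a}$ to $C_a$. Then
\begin{equation}\label{N}
N_{\omega_C,a}=\omega_{C_a},\qquad N_{B\otimes\eta,a}=N_{B,a}\otimes\eta^{(a)}.
\end{equation}
For a complex of vector bundles $P=[P^0\to P^1]$ in degrees $0$ and $1$, we denote by $\wedge^aP$ its derived exterior power. This is the complex with $\wedge^{a-j}P^0\otimes\operatorname{Sym}^jP^1$ in degree $j$ and with the Koszul differential. The bundle $N_{B,a}$ is the alternating summand of the direct image of $B^{\boxtimes a}$. The K\"unneth formula thus gives an isomorphism of direct images on the base, functorial in $B$:
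\begin{equation}\label{kun}
R\pi_*N_{B,a}\cong\wedge^aR\pi_*B.
\end{equation}
Let $I\subset C_a\times C_c$ be the incidence divisor, consisting of pairs of divisors with a common point. Applying (\ref{kun}) to $B(-\D_c)$ over the base $C_c$, we get
\begin{equation}\label{push}
R\mathrm{pr}_{C_c*}\bigl(N_{B,a}(-I)\bigr)\cong\wedge^aRp_*\bigl(B(-\D_c)\bigr).
\end{equation}

\vskip 3pt

Finally, let $(A,\m,\kappa)$ be a regular local ring of dimension two, with punctured spectrum $U$. Let $H$ be a finitely generated $A$-module which is locally free on $U$. Its double dual is free, so the local cohomology modules $H^0_\m(H)$ and $H^1_\m(H)$ are the kernel and the cokernel of $H\to H^{\vee\vee}$. Both have finite length, and we define
$$
e(H):=\length H^0_\m(H)-\length H^1_\m(H).
$$
Adding a free summand does not change $e$. If $H=\coker\varphi$ for a map $\varphi$ of finite free modules, we call $\coker\varphi^\vee$ a \emph{transpose} of $H$.

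\begin{lem}\label{alg}
Let $H$ be as above.
\newline\noindent
1) Every transpose $H^t$ of $H$ is locally free on $U$, and $e(H^t)=-e(H)$.
\newline\noindent
2) If $0\to H\to H'\to\kappa\to 0$ is exact, then $H'$ is locally free on $U$, and $e(H')=e(H)+1$.
\end{lem}

\begin{proof}
The map $\varphi$ has constant rank on $U$, hence so does $\varphi^\vee$. One has the exact sequence of Auslander and Bridger \cite{AB}
$$
0\lra\Ext^1(H^t,A)\lra H\lra H^{\vee\vee}\lra\Ext^2(H^t,A)\lra 0.
$$
By local duality, $\Ext^i(H^t,A)$ and $H^{2-i}_\m(H^t)$ have the same length for $i=1,2$. So the two lengths in the definition of $e$ are exchanged when $H$ is replaced by $H^t$. The second statement follows from the long exact sequence of local cohomology.
\end{proof}

\section{A simple secant forces a Koszul divisor.}

In this section $(A,\m,\kappa)$ is a two-dimensional regular local $\mathbb C$-algebra with punctured spectrum $U$. We consider a smooth projective curve $C$ of genus $2k$ over $A$, and a line bundle $\eta$ on $C$ of relative degree zero. Let
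$$
Z\subset C_{k-1}\times C_{k-1}
$$
be the scheme-theoretic inverse image, under the difference map, of the section of $\Pic^0(C/A)$ defined by $\eta$.

\begin{defin}\label{simple}
The family $(C,\eta)$ has a \emph{simple secant} if the geometric closed fibre of $C$ has gonality $k+1$, and $Z$ maps isomorphically to the reduced closed point $\operatorname{Spec}\kappa$ of $\operatorname{Spec}A$.
\end{defin}

We assume this from now on. The family $(C,\eta^{-1})$ then has a simple secant as well. On the geometric closed fibre we have $\eta\notin C_{k-2}-C_{k-2}$, since otherwise we could add the same arbitrary point to both divisors and obtain a curve in $Z$. In particular $\eta\notin C-C$, and the modules $Q(\eta)$ and $Q(\eta^{-1})$ of (\ref{Q}) are defined.

\begin{theorem}\label{sequence}
There is an exact sequence of $A$-modules
$$
0\lra Q'\lra Q(\eta^{-1})\lra\kappa\lra 0,
$$
where the direct sum of $Q'$ and a free module is a transpose of $Q(\eta)$.
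\end{theorem}

Set $L:=\omega_C\otimes\eta$, $V:=H^0(C,L)$ and $X:=C_k$. Following \cite{Tr} Section 2.4, we consider the complexes
$$
T_a:=R\Gamma\bigl(C_a\times X,(\omega_{C_a}\boxtimes N_{L,k})(-I)\bigr),\qquad 1\leq a\leq k-1,
$$
and compute them using each of the two projections. Lemmas \ref{sym} and \ref{trunc} below, and the case $a=1$ of Lemma \ref{surj}, are proved in \cite{Tr} over an Artinian base. We include the arguments in the form needed here. Since $A$ is local, line bundles coming from the base are trivial and will be omitted.

\subsection{The projection to $C_a$.}
On $C_a$ we have the complex
$$
M_a:=Rp_*\bigl(L(-\D_a)\bigr)=\bigl[V\otimes\mcO_{C_a}\to L^{[a]}\bigr],
$$
and (\ref{push}) gives
\begin{equation}\label{first}
T_a\cong R\Gamma\bigl(C_a,\omega_{C_a}\otimes\wedge^kM_a\bigr).
\end{equation}
The space $H^1(L(-D))$ is dual to $H^0(\eta^{-1}(D))$. Hence, for $a\leq k-2$, the complex $M_a$ is a vector bundle of rank $2k-1-a$ with determinant $N_{L,a}^{-1}$. For $a=k-1$ the same holds away from the closed point $z\in C_{k-1}$ which is the image of $Z$ under the first projection.

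\begin{lem}\label{sym}
The module $H^1(T_1)$ is a transpose of $Q(\eta)$. Moreover $H^{k-2}(T_{k-2})\cong H^1(T_1)$ and $H^{k-1}(T_{k-2})=0$.
\end{lem}

\begin{proof}
For $a\leq k-2$, relative duality shows that $T_a[a]$ is dual to $R\Gamma(C_a,\wedge^kM_a^\vee)$. Represent $T_1$ by a map of finite free modules $\varphi:F^0\to F^1$. Then
$$
\coker\varphi=H^1(T_1),\qquad\coker\varphi^\vee\cong H^1(C,\wedge^kM_L^\vee)\cong Q(\eta),
$$
which proves the first claim.

Put $c:=k-1-a$. We have $\wedge^kM_a^\vee\cong N_{L,a}\otimes\wedge^cM_a$, so by (\ref{push})
$$
R\Gamma(C_a,\wedge^kM_a^\vee)\cong R\Gamma\bigl(C_a\times C_c,(N_{L,a}\boxtimes N_{L,c})(-I)\bigr).
$$
The right side is symmetric in $a$ and $c$. Therefore $T_{k-2}[k-2]\cong T_1[1]$, and the remaining claims follow.
\end{proof}

The secant makes its appearance in the next lemma.

\begin{lem}\label{top}
The module $H^{k-1}(T_{k-1})$ is free of rank $\binom{2k-1}{k}$, and $H^k(T_{k-1})\cong\kappa$.
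\end{lem}

\begin{proof}
The sheaf $\mathcal H^1(M_{k-1})$ is supported at $z$. Its fibre at $z$ is one-dimensional, because the closed fibre of $C$ has no pencil of degree $k-1$. It is thus the structure sheaf of an Artinian subscheme $Y\subset C_{k-1}$.

We claim that $Y=\operatorname{Spec}\kappa$. By relative duality over $Y$, an isomorphism $\mathcal H^1(M_{k-1})\to\mcO_Y$ corresponds to a section of $\eta^{-1}(\D_{k-1})$ on $C\times Y$ which is non-zero on the closed fibre. Its zero scheme is a relative effective divisor of degree $k-1$. So the inclusion $Y\subset C_{k-1}$ factors through $Z=\operatorname{Spec}\kappa$, as claimed.

The local ring $\mcO$ of $C_{k-1}$ at $z$ is regular of dimension $k+1$, and the complex $M_{k-1}$ has rank $k$. Over $\mcO$ its minimal model is therefore a map $\mcO^{k+1}\to\mcO$ whose entries generate the maximal ideal. These entries form a regular system of parameters. Hence $\wedge^kM_{k-1}$ is represented at $z$ by
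$$
\wedge^k\mcO^{k+1}\lra\wedge^{k-1}\mcO^{k+1}\lra\cdots\lra\mcO,
$$
placed in degrees $0,\ldots,k$. This is the Koszul resolution of $\kappa$ with the term $\wedge^{k+1}\mcO^{k+1}$ removed. Its only cohomology is a copy of $\mcO$ in degree $0$ and a copy of $\kappa$ in degree $k$.

In particular $\mathcal H^0(\wedge^kM_{k-1})$ is a line bundle. It agrees with $N_{L,k-1}^{-1}$ away from $z$, hence everywhere. We obtain an exact triangle
$$
N_{L,k-1}^{-1}\lra\wedge^kM_{k-1}\lra\kappa(z)[-k].
$$
By duality and (\ref{kun}), we have $R\Gamma(C_{k-1},\omega_{C_{k-1}}\otimes N_{L,k-1}^{-1})\cong(\wedge^{k-1}V)^\vee[1-k]$. The lemma now follows from (\ref{first}).
\end{proof}

\subsection{The projection to $X$.}
By the assumption on the gonality, the evaluation map $H^0(\omega_C)\otimes\mcO_X\to\omega_C^{[k]}$ is surjective. Its kernel $E$ is a vector bundle of rank $k$, with $\det E\cong\omega_X^{-1}$. The complex $P:=Rp_*(\omega_C(-\D_k))$ has $\mathcal H^0(P)=E$ and $\mathcal H^1(P)=\mcO_X$. Setting $\cP_a:=\wedge^aP$, we get from (\ref{N}) and (\ref{push})
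$$
T_a\cong R\Gamma(X,\cP_a\otimes N_{L,k}).
$$

\begin{lem}\label{trunc}
For $a\geq 1$ there is an exact triangle $\wedge^aE\to\cP_a\to\cP_{a-1}[-1]$. In particular, the top cohomology sheaf $\mathcal H^a(\cP_a)$ is isomorphic to $\mcO_X$.
\end{lem}

\begin{proof}
Represent $P$ by a map of vector bundles $P^0\to P^1$, with cokernel $q:P^1\to\mcO_X$. Since we are in characteristic zero, contraction with $q$ is a surjection $\operatorname{Sym}^jP^1\to\operatorname{Sym}^{j-1}P^1$, with kernel $\operatorname{Sym}^j(\operatorname{Ker}q)$. As $q$ vanishes on the image of $P^0$, these maps, taken with alternating signs, form a surjection of complexes $\cP_a\to\cP_{a-1}[-1]$. Its kernel is $\wedge^a[P^0\to\operatorname{Ker}q]$, which is a resolution of $\wedge^aE$.
\end{proof}

We discard the top cohomology sheaf and define
$$
R_a:=R\Gamma\bigl(X,(\tau_{<a}\cP_a)\otimes N_{L,k}\bigr).
$$
Thus $R_1=R\Gamma(X,E\otimes N_{L,k})$. Lemma \ref{trunc} and (\ref{kun}) yield the exact triangles
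\begin{equation}\label{tri1}
R_a\lra T_a\lra\wedge^kV[-a],
\end{equation}
\begin{equation}\label{tri2}
R\Gamma(X,\wedge^aE\otimes N_{L,k})\lra R_a\lra R_{a-1}[-1]\qquad(a\geq 2).
\end{equation}

\begin{lem}\label{surj}
The map $H^a(T_a)\to\wedge^kV$ in (\ref{tri1}) is surjective for $1\leq a\leq k-2$, and bijective for $a=k-1$.
\end{lem}

\begin{proof}
The inclusion $\omega_{C_a}(-I)\subset\omega_{C_a}$ on $C_a\times X$, followed by the trace, defines a map $\cP_a\to\mcO_X[-a]$. It is surjective on $\mathcal H^a$, because the fibres of $I\to X$ have dimension $a-1$. By Lemma \ref{trunc} it is bijective on $\mathcal H^a$, so it may be taken as the truncation map used in (\ref{tri1}). In terms of (\ref{first}), the map in the statement is therefore
$$
H^a\bigl(C_a,\omega_{C_a}\otimes\wedge^kM_a\bigr)\lra H^a(C_a,\omega_{C_a})\otimes\wedge^kV,
$$
induced by $M_a\to V\otimes\mcO_{C_a}$.

Consider a geometric fibre on which $M_a$ is a vector bundle. There the dual map is the restriction $\wedge^kV^\vee\to H^0(C_a,\wedge^kM_a^\vee)$, and we claim that it is injective. Choose $2k-1$ points of the curve whose evaluations form a basis of $V^\vee$. A form in the kernel vanishes on $H^0(L(-D))$ whenever $D$ is the sum of $a$ of these points. Since $a\leq k-1$, it vanishes on every coordinate $k$-plane of $V$, so it is zero.

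Top cohomology commutes with base change. For $a\leq k-2$ we apply the claim to the closed fibre and conclude by Nakayama's Lemma. For $a=k-1$ the claim gives surjectivity over $U$. By Lemma \ref{top}, the source and the target are then free of the same rank. The determinant of the map vanishes nowhere on $U$, hence is a unit of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sequence}]
By Lemma \ref{surj}, we have $H^a(T_a)\cong H^a(R_a)\oplus\wedge^kV$, and $H^i(T_a)\cong H^i(R_a)$ for $i\neq a$. Put $Q':=H^{k-2}(R_{k-2})$. Lemmas \ref{sym} and \ref{top} show that $Q'\oplus\wedge^kV$ is a transpose of $Q(\eta)$, and that
$$
H^{k-1}(R_{k-2})=0,\qquad H^{k-1}(R_{k-1})=0,\qquad H^k(R_{k-1})\cong\kappa.
$$
The cohomology sequence of (\ref{tri2}), for $a=k-1$, thus contains the short exact sequence
$$
0\lra Q'\lra H^k\bigl(X,\wedge^{k-1}E\otimes N_{L,k}\bigr)\lra\kappa\lra 0.
$$

It remains to identify the middle term. By (\ref{N}) we have $\wedge^{k-1}E\otimes N_{L,k}\cong E^\vee\otimes\eta^{(k)}$. The Serre dual of this bundle is $E\otimes N_{L',k}$, where $L':=\omega_C\otimes\eta^{-1}$. Let $R_1'$ and $T_1'$ be the complexes $R_1$ and $T_1$ formed with $\eta^{-1}$ in place of $\eta$. By relative duality the middle term is $H^0(R_1'^{\,\vee})$. Dualizing (\ref{tri1}), we get
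$$
H^0(R_1'^{\,\vee})\cong H^0(T_1'^{\,\vee})\cong H^1(C,\wedge^kM_{L'}^\vee)\cong Q(\eta^{-1}).\qedhere
$$
\end{proof}

Combining Theorem \ref{sequence} with Lemma \ref{alg}, we obtain:

\begin{cor}\label{parity}
If $Q(\eta)$ is locally free on $U$, then so is $Q(\eta^{-1})$, and
$$
e\bigl(Q(\eta)\bigr)+e\bigl(Q(\eta^{-1})\bigr)=1.
$$
\end{cor}

Now let $T$ be either the Jacobian of a curve of genus $2k$, or $\R_{g,\ell}$, regarded as a smooth irreducible Deligne-Mumford stack. A universal pair $(C,\eta)$ exists \'etale locally on $T$. We denote by $\iota$ the involution $\eta\mapsto\eta^{-1}$ of $T$.

\begin{prop}\label{criterion}
Let $\Sigma\subset T$ be closed and irreducible of codimension two, with $\iota(\Sigma)=\Sigma$. Let $A$ be the local ring of an \'etale chart of $T$ at a point over the generic point of $\Sigma$. If the universal pair over $A$ has a simple secant, then $\Sigma$ is contained in a Koszul divisor.
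\end{prop}

\begin{proof}
Suppose that $Q(\eta)$ is locally free on $U$. Then the two integers in Corollary \ref{parity} are defined. They do not depend on the chart, because lengths are preserved by \'etale local extensions. The involution $\iota$ fixes the generic point of $\Sigma$ and exchanges $Q(\eta)$ with $Q(\eta^{-1})$. So the two integers are equal, which is impossible, as their sum is $1$.

Consequently $Q(\eta)$ is not free at some prime $\mathfrak p\subset A$ of height one. Since $A_{\mathfrak p}$ is a discrete valuation ring, the dimension of the fibre of $Q(\eta)$ at $\mathfrak p$ exceeds its rank. The closure in $T$ of the image of $\mathfrak p$ is an irreducible divisor containing $\Sigma$. By semicontinuity it is a Koszul divisor.
\end{proof}

\section{Koszul divisors in Jacobians}

\begin{proof}[Proof of Theorem \ref{jac}]
The variety $\Sigma:=C_{k-1}-C_{k-1}$ is irreducible and stable under $\iota$. We recall why it has codimension two, and why the difference map
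$$
\delta:C_{k-1}\times C_{k-1}\lra\Sigma
$$
is birational; compare \cite{ACGH} Chapter V, Exercises D.

If $D+D'$ is reduced, the annihilator of the image of $d\delta$ at $(D,D')$ is $H^0(\omega_C(-D-D'))$. For general $(D,D')$ this space has dimension two. Thus $\delta$ is generically finite and $\Sigma$ has codimension two.

Let $(D,D')$ and $(D_1,D_1')$ lie over the same general point of $\Sigma$. Both pairs are then general, and comparing tangent spaces we find that $D+D'$ and $D_1+D_1'$ have the same span in the canonical embedding. The curve $C$ is not hyperelliptic. By the General Position Theorem, the span of $g-2$ general points of $C$ contains no further point of $C$. Hence $D_1+D_1'=D+D'$. We can therefore write $D_1=D-F+F'$ and $D_1'=D'-F'+F$, for subdivisors $F\leq D$ and $F'\leq D'$ of the same degree. It follows that $2F\sim 2F'$. As the points of $D+D'$ are general, this forces $F=F'=0$.

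Let $A$ be the local ring of $\Pic^0(C)$ at the generic point of $\Sigma$, and let $\eta$ be the restriction of a Poincar\'e bundle. The scheme $Z$ of Section 3 is the base change of $C_{k-1}\times C_{k-1}$ to $A$. Since $\delta$ is birational, $Z$ is the spectrum of the function field of $\Sigma$. So this family has a simple secant, and Proposition \ref{criterion} applies.
\end{proof}

\section{Koszul divisors in every level $\ell\geq 3$}

To prove Theorem \ref{level} we need a component of the secant locus in $\R_{g,\ell}$ which is stable under $\iota$, and whose general member has maximal gonality and a single reduced secant. We obtain it by smoothing rational $g$-nodal curves. Such curves are used for computer verifications in \cite{CEFS}, and a marked curve similar to ours, with $g=16$ and $\ell=2$, appears in \cite{Tr} Section 4.

Fix $\ell\geq 3$ and a primitive $\ell$-th root of unity $\zeta$. Let $h=F/G$ be a rational function of degree $k-1$ on $\PP^1$ whose set of branch values $B$ satisfies $B\cap\zeta B=\emptyset$. This is a non-empty open condition on $h$. The curve
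$$
\Gamma_h:=\{(x,y)\in\PP^1\times\PP^1:h(x)=\zeta h(y)\}
$$
is a fibre product of two coverings with disjoint branch loci, hence is smooth. It is also an ample divisor, so it is irreducible.

Let $\mathcal N$ be the variety parametrizing such a function $h$ together with $g$ points $(x_i,y_i)\in\Gamma_h$, where the $2g$ points $x_i,y_i$ are distinct and are neither zeros nor poles of $h$. Then $\mathcal N$ is irreducible. A point of $\mathcal N$ determines a triple $(C_0,D,D')$: the curve $C_0$ is obtained by identifying $x_i$ with $y_i$ for each $i$, and $D$ and $D'$ are the divisors of zeros and poles of $h$. Under $\Pic^0(C_0)\cong(\mathbb C^*)^g$, the bundle $\eta_0:=\mcO_{C_0}(D-D')$ corresponds to
\begin{equation}\label{glue}
\bigl(h(x_1)/h(y_1),\ldots,h(x_g)/h(y_g)\bigr)=(\zeta,\ldots,\zeta).
\end{equation}
It therefore has order $\ell$. The involution
\begin{equation}\label{swap}
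\bigl(h,(x_i,y_i)_i\bigr)\longmapsto\bigl(1/h,(y_i,x_i)_i\bigr)
\end{equation}
of $\mathcal N$ leaves $C_0$ unchanged and exchanges $D$ with $D'$.

\begin{lem}\label{nodal}
For a general point of $\mathcal N$ the following hold.
\newline\noindent
1) Two binary forms $u,v$ of degree $k$ satisfying $u(x_i)v(y_i)=u(y_i)v(x_i)$ for all $i$ are linearly dependent.
\newline\noindent
2) Two non-zero binary forms $u,v$ of degree $k-1$ satisfying $u(x_i)v(y_i)=\zeta u(y_i)v(x_i)$ for all $i$ are scalar multiples of $F$ and $G$ respectively.
\newline\noindent
3) One has $h^0(C_0,\mcO_{C_0}(D+D'))=1$.
\end{lem}

\begin{proof}
A section of $\mcO_{C_0}(D+D')$ is a function $u/(FG)$, with $u$ a form of degree $2k-2$, which takes the same value at $x_i$ and $y_i$ for all $i$. So in each of the three cases, a point of $\Gamma_h$ imposes one equation on a projective variety of dimension $2k-2$. The varieties are $G(2,k+1)$, $\PP^{k-1}\times\PP^{k-1}$ and $\PP^{2k-2}$ respectively. Outside the closed set where the equation holds identically on $\Gamma_h$, each new general point of $\Gamma_h$ lowers the dimension of the set of solutions. There are $2k$ points, so every solution satisfies its equation identically on $\Gamma_h$.

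We are thus led to a rational function $f$, equal to $u/v$ or to $u/(FG)$, with $f(x)=\epsilon f(y)$ on $\Gamma_h$. Here $\epsilon=\zeta$ in case 2), and $\epsilon=1$ otherwise. The curve $\Gamma_h$ contains $h^{-1}(\zeta t)\times h^{-1}(t)$ for every $t$, so $f$ is constant on the general fibre of $h$. Hence $f=\psi\circ h$ for a rational function $\psi$ with $\psi(\zeta t)=\epsilon\psi(t)$.

If $\epsilon=1$ and $f$ is not constant, then $\deg f\geq\ell(k-1)>2k-2\geq k$. This proves 1) and 3). In case 2) we have $\deg\psi\leq 1$. Then $\psi(t)/t$ has degree at most two and is a function of $t^\ell$, so it is constant. Since $F$ and $G$ are coprime of degree $k-1$, the statement follows.
\end{proof}

Let $\mathcal Y$ be the stack of triples $(C,D,D')$, where $C$ is an irreducible stable curve of genus $g$, and $D,D'$ are effective divisors of degree $k-1$ in its smooth locus. It is smooth of dimension $4g-5$. In the universal generalized Jacobian, the points of order $\ell$ form a substack which is \'etale over the moduli stack of curves. Let $\mathcal Z\subset\mathcal Y$ be its inverse image under the difference map. Locally, $\mathcal Z$ is defined by $g$ equations.

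\begin{lem}\label{component}
There is a unique irreducible component $\mathcal Z_0$ of $\mathcal Z$ containing the image of $\mathcal N$. It has dimension $3g-5$ and is stable under the exchange of $D$ and $D'$. At its generic point, $\mathcal Z$ is smooth and the curve $C$ is smooth.
\end{lem}

\begin{proof}
Consider the triple given by a general point of $\mathcal N$. Let $t_1,\ldots,t_g$ be local functions on $\mathcal Y$ which are smoothing parameters for the nodes. On the stratum $t_1=\cdots=t_g=0$, the equations of $\mathcal Z$ are (\ref{glue}). Since $dh(x_i)\neq 0$, moving the points $x_i$ one at a time shows that these equations have independent differentials along the stratum. Hence $\mathcal Z$ is smooth of codimension $g$ at our triple, and $t_1,\ldots,t_g$ are part of a system of local coordinates on $\mathcal Z$. As $\mathcal N$ is irreducible, all the claims except the symmetry follow. The symmetry follows from the uniqueness of $\mathcal Z_0$ and from (\ref{swap}).
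\end{proof}

\begin{lem}\label{generic}
Let $(C,D,D')$ be the geometric generic point of $\mathcal Z_0$, and put $\eta:=\mcO_C(D-D')$. Then $C$ has gonality $k+1$, and the fibre of $C_{k-1}\times C_{k-1}\to\Pic^0(C)$ over $\eta$ is the reduced point $(D,D')$.
\end{lem}

\begin{proof}
We specialize $(C,D,D')$, over a discrete valuation ring, to a triple satisfying Lemma \ref{nodal}. The compactified Jacobian of a family of integral curves is proper \cite{AK}. So, after a base extension, a line bundle of degree $d$ on $C$ specializes to a torsion-free sheaf of rank one on $C_0$. This sheaf is the direct image of a line bundle of degree $d-|J|$ on the partial normalization of $C_0$ at a set $J$ of nodes. We pull its sections back to $\PP^1$ and multiply them by a form of degree $|J|$ vanishing at the points $x_i$, $i\in J$. In this way they become binary forms of degree $d$.

A pencil of degree $k$ on $C$ would give two independent forms contradicting Lemma \ref{nodal}, 1). Hence $C$ has gonality $k+1$.

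Suppose next that $\eta=\mcO_C(D_1-D_1')$, with $D_1,D_1'\in C_{k-1}$. Let $\mathcal F$ be the limit of $\mcO_C(D_1)$. The sections defining $D_1$ and $D_1'$ specialize to non-zero sections of $\mathcal F$ and $\mathcal F\otimes\eta_0^{-1}$. These give forms $u,v$ as in Lemma \ref{nodal}, 2). As $F$ and $G$ have no common zero, $J$ is empty, and $(D_1,D_1')$ has the same limit as $(D,D')$. By Lemma \ref{nodal}, 3), the coboundary map
$$
H^0\bigl(\mcO_{D+D'}(D+D')\bigr)\lra H^1(C_0,\mcO_{C_0})
$$
is injective. Up to a sign on the summand given by $D'$, this is the differential of the difference map of $C_0$. So the relative difference map is unramified at the common limit. It follows that $(D_1,D_1')=(D,D')$, and that the fibre over $\eta$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
The part of $\mathcal Z$ parametrizing smooth curves is proper over $\R_{g,\ell}$. Let $\Sigma\subset\R_{g,\ell}$ be the image of the corresponding part of $\mathcal Z_0$. By Lemmas \ref{component} and \ref{generic}, it is irreducible of codimension two and stable under $\iota$.

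Let $A$ be as in Proposition \ref{criterion}. The scheme $Z$ of Section 3 is the base change of $\mathcal Z$ to $A$. It is proper over $A$, and by Lemma \ref{generic} its geometric closed fibre is a single reduced point. Hence $Z\to\operatorname{Spec}A$ is a closed immersion. The closed point of $Z$ lies over the generic point of the component $\mathcal Z_0$, where $\mathcal Z$ is reduced. Therefore $Z=\operatorname{Spec}\kappa$. In particular, $\Sigma$ is a component of the locus where $\eta\in C_{k-1}-C_{k-1}$. The gonality condition holds by Lemma \ref{generic}. So the family has a simple secant, and Proposition \ref{criterion} provides a Koszul divisor containing $\Sigma$.
\end{proof}

\begin{rem}
For $\ell=2$ the secants come in pairs $(D,D')$ and $(D',D)$, so there are no simple secants. The conclusion of Proposition \ref{criterion} can then really fail. By \cite{Tr} Theorem C, the locus in $\R_{16,2}$ where $b$ jumps has a component of codimension two whose general point satisfies $\eta\in C_7-C_7$. No Koszul divisor contains that component.
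\end{rem}

\end{document}
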